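\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fm}{\mathfrak{m}}
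\newcommand{\brh}{\boldsymbol{\rho}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\po}{\partial^{\mathrm{o}}}
\newcommand{\paa}{\partial^{\mathrm{a}}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\re}{\operatorname{Re}}

\title{Fredholm and index theorems for parabolic operators\\ over a b-fibration with corners of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study heat-type operators $\pa_v-\cL$ on a compact space-time with corners and a-corners that is fibred over a time interval, in the framework of Ghosh. We characterise the Fredholm property for corners of every codimension, for all orders of degeneration of $\pa_v$, and for fibres with or without a-boundary. The result holds on weighted $L^p$-Sobolev spaces for $1<p<\infty$ and on H\"older spaces. For closed fibres, the operator is Fredholm if its normal operators are injective, and otherwise it is not even semi-Fredholm. We also compute the index. It is the total Morse index of the a-boundaries at the initial time minus that of the a-boundaries at the final time.
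\end{abstract}

\tableofcontents

\section{Introduction}

A singularity of a geometric flow often involves several length scales. In a Type II neck pinch, a small minimal neck sits inside a region that looks like a cone at the parabolic scale, and this region sits inside a smooth flow. To construct such a singularity, or to find the codimension in which it occurs, one has to invert the linearised flow on all of these scales at once.

Ghosh \cite{Gho26} has given this problem a general form, building on Melrose \cite{Mel93}, Joyce \cite{Joy16} and Lira--Mazzeo--Pluda--S\'aez \cite{LMPS23}. The space-time is compactified to a manifold $X$ with one a-boundary for each scale. The linearised flow becomes an operator $\cT=\pa_v-\cL$, where the time-like vector field $\pa_v$ may degenerate at the a-boundaries. The main result \cite[Theorem 6.6]{Gho26} says that $\cT$ is Fredholm on weighted $L^2$-Sobolev spaces exactly when $\cT$ and its adjoint satisfy an estimate near each corner and the normal operators at the a-boundaries are isomorphisms. It assumes that the fibres are closed, that the corners have codimension at most two, and that $\pa_v$ does not degenerate at an a-boundary which meets the ordinary boundary. That paper also treats H\"older spaces and vector bundles, and finds the jump of the index across a wall at a non-degenerate a-boundary. It leaves higher codimension and $L^p$ estimates open, and does not compute the index itself.

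\paragraph{Fredholm theorems}
Our main result, Theorem \ref{thm_main}, goes further in four ways.
\begin{enumerate}
\item The three assumptions above are removed. The corners and the orders of degeneration are arbitrary, and the fibres may have a-boundaries, such as conical points and cylindrical ends.
\item It holds on $L^p$-Sobolev spaces for every $1<p<\infty$, and on H\"older spaces.
\item For closed fibres it is enough that the normal operators be \emph{injective}. No surjectivity and no condition on the adjoint has to be checked, and $\cT$ is Fredholm as soon as it is semi-Fredholm. For fibres with conical points one condition on the adjoint remains, and it cannot be dropped.
\item The index is given by
\[
\ind\cT=\sum_{\Sigma\ \mathrm{initial}}\iota(\Sigma)-\sum_{\Sigma\ \mathrm{final}}\iota(\Sigma),
\]
where the \emph{Morse index} $\iota(\Sigma)$ counts the unstable modes of the model flow at the a-boundary $\Sigma$. The corners contribute nothing.
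\end{enumerate}

For elliptic operators, criteria in terms of normal or limit operators are well established; see \cite{LM03,RRS04,VV06,CNQ17}. We borrow the use of uniformly local spaces and Liouville conditions from that theory, blow-up arguments from \cite{BK17} and \cite[\S 6.1.1]{Gho26}, and a weight argument from Combes--Thomas \cite{CT73}. For band-dominated operators on $\mathbb{Z}$, the sufficiency of injectivity and the passage from semi-Fredholm to Fredholm are due to Chandler-Wilde--Lindner \cite{CL08} and Seidel \cite{Sei14}. Seidel also shows that this passage can fail in higher dimensions. For evolution equations in a fixed Banach space, the index is known to be a difference of unstable dimensions \cite{RS95,LT05}. The heat equation on a fixed conical manifold is studied in \cite{CSS02,Beh13}.

In our setting the fibres degenerate and their parts evolve on different time scales. The main new ingredient is a Liouville theorem (Proposition \ref{prop_corner}): once a corner model satisfies an a-priori estimate on all of space-time, it has no bounded ancient solution. This is what confines the unstable modes to the boundary hypersurfaces.

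\paragraph{Outline of the paper}
We recall the facts we quote in \S\ref{sec_background} and give examples in \S\ref{sec_examples}. In \S\ref{sec_heat} we set up the operator, its model problems and its normal operators. The models are analysed in \S\ref{sec_models}. In \S\ref{sec_fredholm} we prove the Fredholm and index theorems on uniformly local spaces, and then pass to $L^p$ by duality and interpolation.

\paragraph{Limitations and future work}
We do not treat fibres with ordinary boundary, which would need boundary conditions. We do not describe the Schwartz kernel of the inverse, and we do not consider the finer spaces of \cite[\S 6.1]{Gho26}. At a critical rate the operator is not Fredholm, and we do not look for modified spaces there.

\subsection*{Notation}
We write $\paa X$ for the a-boundary, $\po X$ for the ordinary boundary, $\po X^-$ for its initial part, and $X'=X\setminus\paa X$. We put $\brh^{\bla}=\prod_j\rho_j^{\lambda_j}$ and $\la x\ra=(1+|x|^2)^{1/2}$. The relation $A\simeq B$ means that $A/B$ lies between two positive constants. An operator is \emph{semi-Fredholm} if it has closed range and its kernel or its cokernel is finite-dimensional.

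\section{Background}\label{sec_background}

\subsection{Manifolds with corners and a-corners}
We follow \cite{Joy16} and \cite[\S 2.1]{Gho26}. The local models are products of copies of $\llbracket0,\infty)$, $[0,\infty)$ and $\bR$. Factors of the first kind give a-boundaries, and factors of the second kind give ordinary boundaries. The m-tangent bundle ${}^{\mathrm m}TX$ is spanned by $y\pa_y$ for factors of the first kind and by $\pa_y$ for the others. So an m-metric places the a-boundaries at infinite distance. A function is \emph{r-smooth} if all its iterated m-derivatives are continuous up to the boundary. Every a-smooth function is r-smooth.

Let $t:X\to[a,b]$ be an m-fibration and put $t'=\min(t-a,b-t)$. Near a point over an endpoint, $t'$ is a positive function times a monomial in the boundary coordinates. At most one ordinary coordinate occurs in this monomial, and it has exponent one. The vector fields tangent to the fibres span a subbundle ${}^{\mathrm m}T_\rel X$, and operators built from them are called \emph{relative}.

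\subsection{Interior estimates}\label{subsec_interior}
Let $P=a_0\pa_\tau-a^{ij}\pa^2_{ij}-b^i\pa_i-c$ act on vector-valued functions on $\bR^m\times\bR$. Assume that $a_0\simeq1$ is scalar, that $\re\la a^{ij}\xi_i\xi_jv,v\ra\geq c_0|\xi|^2|v|^2$, and that the coefficients are bounded with all derivatives. Put $Q_R=B_R\times(-R^2,0]$ and let $1<p<\infty$. We use the following standard facts \cite{LSU68,Kry96,Kry08,DK11}.
\begin{enumerate}
\item[(P1)] If $u\in L^1(Q_2)$ and $Pu\in L^p(Q_2)$, then
$\|u\|_{W^{2,1}_p(Q_1)}\leq C(\|Pu\|_{L^p(Q_2)}+\|u\|_{L^1(Q_2)})$.
The corresponding higher-order $L^p$ and Schauder estimates hold, also up to an initial time at which $u$ vanishes. A distribution $u$ is smooth wherever $Pu$ is smooth.
\item[(P2)] If $p>m+2$, then the $W^{2,1}_p(Q_1)$-norm controls a H\"older norm of $u$ and of its spatial gradient.
\item[(P3)] For large $\kappa$, the map $P+\kappa:W^{2,1}_p(\bR^{m+1})\to L^p$ is invertible, and
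$\kappa\|u\|_p+\kappa^{1/2}\|\nabla u\|_p+\|u\|_{W^{2,1}_p}\leq C\|(P+\kappa)u\|_p$.
The inverse preserves vanishing on $\{\tau\leq\tau_0\}$.
\item[(P4)] Let $k\geq0$ and $r\geq1$. Consider the functions on $\{\tau\geq0\}$ with $\pa_\tau^i\nabla^ju\in L^p$ for $i\leq r$ and $j+2i\leq k+2r$. Their traces at $\tau=0$ form the Besov space $B^{k+2r-2/p}_{p,p}$, and the trace has a bounded right inverse. The same holds with $C^{\delta,\delta/2}$ in place of $L^p$ and trace space $C^{k+2r+\delta}$.
\end{enumerate}

\section{Motivating examples}\label{sec_examples}

The statements here follow from Theorem \ref{thm_main} and are not used in its proof.

\subsection{Blowing up a point}
Let $X$ be the parabolic blow-up of $T^m\times[a,b]$ at $(0,b)$, with $\rho=(|x|^2+b-t)^{1/2}$ near that point. Take $\cT=\rho^2(\pa_t-\Delta)$ with weight $\rho^\lambda$. Ancient solutions of the heat equation on $\bR^m$ with polynomial growth are polynomials. Hence $\cT$ is Fredholm exactly when $\lambda\notin\mathbb{Z}_{\geq0}$. It is then injective, and its cokernel has one dimension for each monomial in $x$ of degree less than $\lambda$. These are the Taylor coefficients at $(0,b)$ that have to vanish.

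\subsection{Singularities with several scales}
Consider a flow with smooth initial data whose singularity is glued from a shrinker at the parabolic scale and stationary pieces at smaller scales. Each piece gives a final a-boundary. Three of them meet if a cone joining two scales has a singular link that is resolved at a further scale. At any Fredholm rate the linearised flow is injective, and the codimension of its range is the sum of the Morse indices of the pieces.

\subsection{A persistent conical point}\label{subsec_excone}
Compactify the line at both ends by a-boundaries, and let
\[
\cT=\frac{e^{2x}}{1+e^{2x}}\,\pa_t-\pa_x^2+1,
\]
with weight $e^{\lambda x}$ as $x\to-\infty$. The normal operators are the numbers $(\lambda+i\xi)^2-1$ and the operators $\pm ie^{2x}-\pa_x^2+1$ on $e^{\lambda x}L^2(\bR)$. The only candidate for a kernel is the Bessel function $K_1(\sqrt{\pm i}\,e^x)$, which lies in this space exactly when $\lambda<-1$. For the adjoint, $\lambda$ is replaced by $-\lambda$. So $\cT$ is invertible for $|\lambda|<1$. For $\lambda>1$ all its normal operators are injective, but it is not Fredholm.

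\section{Heat operators over a mixed fibration}\label{sec_heat}

Let $X$ be a compact $(m+1)$-dimensional manifold with corners and a-corners. As in \cite[\S 4]{Gho26}, its boundary components are faces with collar neighbourhoods. Let $\Sigma_1,\dots,\Sigma_N$ be the a-boundaries, with defining functions $\rho_1,\dots,\rho_N$. Let $s$ be a defining function for $\po X$, with $s=1$ if $\po X$ is empty. Fix an m-metric with volume form $dV_X$, and a Hermitian bundle with an m-connection.

\begin{ass}\label{ass}
\begin{enumerate}
\item The map $t:X\to[a,b]$ is an m-fibration. Over $(a,b)$ it is a product $M\times(a,b)$, where $M$ has no ordinary boundary.
\item The operator $\cT=\pa_v-\cL$ acts on sections of the bundle and has r-smooth coefficients. Here $\cL$ is a strongly elliptic relative operator of order two, and $\pa_v=\brh^{\be}\cV$ with $\be\in[0,\infty)^N$. The m-vector field $\cV$ is everywhere transverse to ${}^{\mathrm m}T_\rel X$, and $\cV(t)>0$ in the interior.
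\end{enumerate}
\end{ass}

An a-boundary is \emph{initial} if it lies over $a$, \emph{final} if it lies over $b$, and \emph{lateral} otherwise. It is \emph{vanishing} if $\eta_j>0$. Put $\nu_j=0$ for lateral a-boundaries and $\nu_j=1$ for the others. Replacing the $\rho_j$ by powers only rescales the weights, so we may assume that $t'\simeq s\prod\rho_j^{\nu_j}$. The local time scale is then
\[
h:=\pa_v(t)\simeq\prod_j\rho_j^{\nu_j+\eta_j}.
\]

\subsection{Local operators}\label{subsec_local}
Let $F$ be a \emph{face}, that is, a component of an intersection of $l$ boundary hypersurfaces. Iterating the collars gives coordinates $(\sigma,y_1,\dots,y_l)$ near $F$ with $\sigma\in F$. We arrange that each $y_j$ is the corresponding defining function times a factor equal to one on $F$. We identify the bundle with the pull-back of its restriction to $F$.

Suppose that $F$ lies over an endpoint. Choose a non-lateral index $j_0$, taking the ordinary one if there is one. After adjusting $y_{j_0}$ we have $t'=f(\sigma)\prod y_j^{\nu_j}$, where the ordinary coordinate has exponent one. Put $x=(\log y_j)_{j\neq j_0}$. If $F$ does not lie over an endpoint, put $x=(\log y_j)_j$ and let $\sigma$ denote the fibre coordinate on $F$. In both cases $(\sigma,x,t)$ are coordinates near the interior $F^\circ$, the fields $\pa_\sigma,\pa_x$ span ${}^{\mathrm m}T_\rel X$, and
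\[
\pa_v=h\,\pa_t+\brh^{\be}\cdot(\text{a relative vector field}).
\]

Cover $X$ by finitely many such charts and fix a small $\delta_0$. The \emph{cylinder} at $q\in X'$ is the set
\[
|(\sigma,x)-(\sigma,x)(q)|<\delta_0,\qquad |t-t(q)|<\delta_0^2h(q),
\]
rescaled to unit size. Each $\rho_j$ varies on it by a bounded factor, because $h\leq Ct'$ in charts that avoid $\po X$. The function $s$ varies by $O(\omega)$, where
\[
\omega:=s+\brh^{\be}.
\]
The cylinder frame consists of relative vector fields and $\brh^{\be}$ times an m-vector field. It follows that the transition maps are uniformly bounded with all derivatives, and that $\cT$ has the form of \S\ref{subsec_interior} uniformly in $q$. We say that a function has \emph{bounded derivatives} if its derivatives of each positive order are uniformly bounded in the cylinders. This holds for $\log\rho_j$ and $\log\omega$. As usual, we can select a cover by cylinders with bounded overlap, and a partition of unity with bounded derivatives. These are the good covers of \cite[\S 4.1.1]{Gho26}.

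\subsection{Function spaces and a-priori estimates}
Let $k\geq0$ and $r\geq1$. The space $L^p_{\be;k+2r,r}$ consists of the sections with $\pa_v^i\nabla_\rel^ju\in L^p(dV_X)$ for $i\leq r$ and $j+2i\leq k+2r$. For $0<\delta<1$, the space $C^{\be;k+2r+\delta,r+\delta/2}$ consists of the sections for which these derivatives are uniformly $C^{\delta,\delta/2}$ on the cylinders. For $\bla\in\bR^N$ we study the mappings
\begin{align}
(\cT,|_{\po X^-})&:\brh^{\bla}L^p_{\be;k+2r,r}\to\brh^{\bla}L^p_{\be;k+2r-2,r-1}\oplus\brh^{\bla-\be/p}B^{k+2r-2/p}_{p,p}(\po X^-),\label{eq_sob}\\
(\cT,|_{\po X^-})&:\brh^{\bla}C^{\be;k+2r+\delta,r+\delta/2}\to\brh^{\bla}C^{\be;k+2r-2+\delta,r-1+\delta/2}\oplus\brh^{\bla}C^{k+2r+\delta}(\po X^-).\label{eq_hol}
\end{align}
We refer to \eqref{eq_hol} as the case $p=\infty$. If $p=2$ and no vanishing a-boundary meets $\po X$, then \eqref{eq_sob} is the mapping of \cite[Theorem 6.6]{Gho26}.

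A cylinder centred on $\po X^-$ has volume $\simeq\brh^{\be}$. So (P4) and the partition of unity give a bounded right inverse for the trace in both mappings. We may therefore restrict to zero initial data without changing the kernel, the cokernel or closedness of the range.

For $\theta\in[0,1]$ put
\begin{equation}\label{eq_P}
\gamma=\brh^{\bla}\omega^{-\theta},\qquad P=\gamma^{-1}\cT\gamma,\qquad\fm=\omega^{-1}dV_X.
\end{equation}
For $\theta=1/p$ we have $\gamma L^p(\fm)=\brh^{\bla}L^p(dV_X)$, so it suffices to study $P$ on the unweighted spaces for the measure $\fm$. The formal adjoint $P^*$ for $\fm$ again has the form \eqref{eq_P}. It is built from the adjoint of $\cT$, with $(\bla,\theta)$ replaced by $(-\bla,1-\theta)$ and time reversed. Everything we say about $P$ thus applies to $P^*$, and we mark the corresponding objects with a star. Until the proof of Theorem \ref{thm_main}, $\theta$ is arbitrary.

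Fix $p_0>m+2$. Let $\sL$ be the space of sections with uniformly bounded $L^{p_0}$-norms on the cylinders. Let $\sW$ be the space of sections with uniformly bounded $W^{2,1}_{p_0}$-norms that vanish on $\po X^-$. We extend sections by zero across $\po X^-$. For $t_1\in(a,b]$, define $\sL_{t_1}$ and $\sW_{t_1}$ in the same way on $\{t\leq t_1\}$, using the backward halves of the cylinders centred in this set. By (P1),
\begin{equation}\label{eq_apriori}
\|u\|_{\sW_{t_1}}\leq C(\|Pu\|_{\sL_{t_1}}+\|u\|_\infty),
\end{equation}
with $C$ independent of $t_1$. By (P2), a bounded sequence in $\sW$ has a subsequence converging locally uniformly to an element of $\sW$.

\begin{lem}\label{lem_soft}
\begin{enumerate}
\item Every element of $\sW_{t_1}$ extends to an element of $\sW$.
\item For large $\kappa$, the operator $P+\kappa$ is an isomorphism between the subspaces of $\sW$ and $\sL$ that vanish up to a given time.
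\item Let $\psi$ be bounded below, have bounded derivatives, and be bounded on a set $\Omega$. Suppose that
$\|u\|_\sW\leq C(\|Pu\|_\sL+\sup_\Omega|u|)$
on a subspace of $\sW$ or $\sW_{t_1}$ that is preserved by the multipliers $(e^{-\ep\psi}+\delta)^{-1}$, $\delta>0$. Then for small $\ep>0$ and $u$ in this subspace, $e^{\ep\psi}Pu\in\sL$ implies $e^{\ep\psi}u\in\sW$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), reflect evenly in time in each cylinder and use the partition of unity. For (2), patch together the inverses in (P3). This gives left and right inverses up to errors of norm $O(\kappa^{-1/2})$, and they respect vanishing in the past. For (3), put $\phi=-\log(e^{-\ep\psi}+\delta)$. Its derivatives are $O(\ep)$ uniformly in $\delta$, so $e^\phi Pe^{-\phi}-P$ has norm $O(\ep)$. Apply the estimate to $e^\phi u$, absorb this error, and let $\delta\to0$.
\end{proof}

\subsection{Model problems}\label{subsec_model}
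The set $\{h=0\}$ is partitioned into \emph{strata} of two kinds.
\begin{itemize}
\item A \emph{non-vanishing stratum} is $S=F\setminus\paa F$, where the face $F$ lies over an endpoint and is cut out by non-vanishing a-boundaries only.
\item A \emph{vanishing stratum} comes from a face $F$ contained in a vanishing a-boundary. If $F$ lies over an endpoint, it is $S=F^\circ$. Otherwise it is a slice $S=F^\circ\cap t^{-1}(t_*)$ with $a<t_*<b$, and we call it \emph{lateral}.
\end{itemize}
A stratum is \emph{principal} if $F$ is an initial or final a-boundary. The set $\overline S\setminus S$ is a compact union of strata. Each of them lies in more boundary hypersurfaces than $S$, and none is principal.

Let $q_n\in X'$ converge to a point of $S$. We define a model space $Y_S$ and embeddings $\Phi_n$ of larger and larger compact subsets of $Y_S$ into $X'$.

If $S$ is non-vanishing, put $Y_S=S\times(0,\infty)^l$ and $\Phi_n(\sigma,y)=(\sigma,y(q_n)y)$, with componentwise multiplication. On $Y_S$ put $t'=f(\sigma)\prod y_j^{\nu_j}$. The model time is $\tau=\log t'$ over $a$, and $\tau=-\log t'$ over $b$. Note that $Y_S$ may have an ordinary boundary.

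If $S$ is vanishing, then near compact subsets of $S$ we have
\[
h=(1+o(1))\,\mu_0(\sigma)e^{\alpha\cdot x}g(t),\qquad x\in\bR^d.
\]
If $j_0$ is an a-boundary index, then $g=t'^{\,1+\eta_{j_0}}$ and $\alpha_j=\eta_j-\nu_j\eta_{j_0}$. In the other cases $g=1$ and $\alpha_j=\nu_j+\eta_j$, so that $\alpha\neq0$. Put $Y_S=S\times\bR^d\times\bR$ and
\[
\Phi_n(\sigma,x,\tau)=\bigl(\sigma,\;x+x(q_n),\;t(q_n)+h_n\tau\bigr),\qquad h_n=e^{\alpha\cdot x(q_n)}g(t(q_n)).
\]
Here we require $h_n/t'(q_n)\to0$. This is automatic unless $S\subset\po X$, and such sequences exist in that case too.

Since the coefficients are r-smooth, $\Phi_n^*P$ converges in $C^\infty_{\mathrm{loc}}$ to a \emph{model operator} $P_S$. In the non-vanishing case it is obtained by freezing the coefficients of $P$ at $F$, and it commutes with the group $(0,\infty)^l$. In the vanishing case $\omega/s\to1$, and
\[
P_S=\mu\pa_\tau-L_S,\qquad\mu=\mu_0(\sigma)e^{\alpha\cdot x}.
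\]
Here $L_S$ is the conjugate of $\cL$ by $\brh^{\bla}s^{-\theta}$ with coefficients frozen at $S$, so they depend only on $\sigma$. This operator commutes with the translations in $\tau$ and with the maps $(x,\tau)\mapsto(x+c,e^{\alpha\cdot c}\tau)$. In both cases the symmetry group is transitive on the fibres of $\sigma:Y_S\to S$.

After multiplication by constants, $\Phi_n^*\fm$ converges to a measure $\fm_S$. It is $\omega^{-1}dV_F\prod dy_j/y_j$ in the non-vanishing case. In the vanishing case it is $dV_S\,dx\,d\tau$, where $dV_S$ is the volume form of a b-metric, which has a cylindrical end at every boundary of $\overline S$.

The cylinders also converge. In the vanishing case the limits are products of a small b-ball with a $\tau$-interval of length $\simeq\mu$. So we have spaces $\sW$ and $\sL$ on $Y_S$ and on $Y_S\cap\{\tau\leq0\}$, for which \eqref{eq_apriori} and Lemma \ref{lem_soft} hold. The symmetries act by uniformly bounded operators. The norms of a compactly supported section and of its transplant by $\Phi_n$ are comparable for large $n$, with constants independent of the section.

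One further limit occurs. Suppose that $S\subset\po X$ and that $t'(q_n)/h_n$ is bounded. We then replace $t(q_n)$ by the endpoint in the definition of $\Phi_n$. The limit space is $\{\tau\geq0\}$ over $a$, with zero initial data, and $\{\tau\leq0\}$ over $b$. We have $\omega=(s/t')(t'+\brh^{\be}t'/s)$, where $s/t'$ is independent of time to leading order and $\brh^{\be}t'/s\simeq h$. Hence the limit operator is the \emph{half-space model}
\begin{equation}\label{eq_half}
(|\tau|+\tilde\mu)^{\theta}\,P_S\,(|\tau|+\tilde\mu)^{-\theta},\qquad\tilde\mu(\sigma,x)\simeq\mu.
\end{equation}

We need two auxiliary functions with bounded derivatives. Let $\psi_S(\sigma)$ be minus the sum of the logarithms of the defining functions of $\overline S\setminus S$ in $\overline S$; it is proper on $S$. Let $\psi$ be $\psi_S+\la\log y\ra$ in the non-vanishing case, and $\psi_S+\la x\ra+\log(1+\tau^2+\mu^2)$ in the vanishing case; it is proper on $Y_S$.

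\subsubsection{Normal operators}
A \emph{solution} of a model equation is always understood to have zero data on an initial ordinary boundary. This means that its extension by zero is a distributional solution. By (P1), bounded solutions lie in $\sW$ and have bounded derivatives.

\begin{defn}\label{defn_normal}
The \emph{normal operators} of $P$ at $S$ are the following. Write $L_S(\xi)=e^{-i\xi\cdot x}L_Se^{i\xi\cdot x}$.
\begin{enumerate}
\item If $S$ is non-vanishing, they are $y^{-i\xi}P_Sy^{i\xi}$ on $S$, for $\xi\in\bR^l$.
\item If $S$ is vanishing and $\alpha=0$, they are $i\zeta\mu_0-L_S(\xi)$ on $S$, for $(\zeta,\xi)\in\bR\times\bR^d$.
\item If $S$ is vanishing and $\alpha\neq0$, choose linear coordinates with $\alpha\cdot x=x_1$. They are $L_S(\xi)$ on $S$, for $\xi\in\bR^d$, together with the \emph{cone operators} $\pm i\mu_0e^{x_1}-L_S(0,\xi')$ on $S\times\bR_{x_1}$, for $\xi'\in\bR^{d-1}$.
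\end{enumerate}
A normal operator is \emph{injective} if it has no non-zero solution in $L^2$. The measure is obtained from $\fm_S$ by deleting the transformed variables.
\end{defn}

Under the assumptions of \cite{Gho26}, these are the normal and degenerate normal operators of that paper.

\begin{defn}\label{defn_morse}
Let $S$ be the principal stratum of $\Sigma$. In the coordinates $(\sigma,\tau)\in\Sigma^\circ\times\bR$ the model has the form $\mu(\sigma)\pa_\tau-L_\Sigma$. The \emph{Morse index} $\iota(\Sigma)$ is the dimension of the span of its solutions
\[
e^{z\tau}\sum_{j=0}^J\tau^j\phi_j(\sigma),\qquad\re z>0,\quad\phi_j\text{ bounded}.
\]
Thus $\iota(\Sigma)$ counts the eigenvalues of $\mu^{-1}L_\Sigma$ in the right half-plane, with algebraic multiplicity. Let $\iota_a$ and $\iota_b$ be the sums of $\iota(\Sigma)$ over the initial and the final a-boundaries.
\end{defn}

For a principal stratum and $t_1$ close to its endpoint, let $\Phi_{t_1}$ be the embedding $(\sigma,\tau)\mapsto(\sigma,t_1+g(t_1)\tau)$ in the vanishing case, and $(\sigma,y)\mapsto(\sigma,t_1'y)$ in the non-vanishing case. It is of the type above and maps $\{\tau=0\}$ into $\{t=t_1\}$.

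\section{Analysis of model problems}\label{sec_models}

We say that $S$ satisfies \emph{condition} (B) if
\begin{equation}\tag{B}
\|u\|_\sW\leq C\|P_Su\|_\sL\qquad\text{for all }u\in\sW(Y_S).
\end{equation}
Let $\cA_S$ be the space of bounded solutions of $P_Su=0$ on $\{\tau\leq0\}$, with the supremum norm.

\subsection{Analysis near corners}

\begin{prop}\label{prop_corner}
Let $S$ be a non-principal stratum satisfying \textup{(B)}. Then $\cA_S=0$. If $S\subset\po X$, then every bounded solution of the half-space model \eqref{eq_half} on $\{\tau\leq\tau_1\}$ vanishes, for any $\tau_1\leq\infty$.
\end{prop}

\begin{proof}
\emph{Case 1: $S$ is vanishing and $\alpha\neq0$.} Take $\alpha\cdot x=x_1$, and let $U_c$ be pull-back by $(x,\tau)\mapsto(x+ce_1,e^c\tau)$. The $U_c$ form a group of isometries of $\cA_S$. Multiply $u\in\cA_S$ by a function of $\tau/\mu$ that is $0$ for $\tau\geq-\mu$ and $1$ for $\tau\leq-2\mu$. This function has bounded derivatives, so (B) and (P1) give
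\[
\|u\|_\infty\leq C\sup_{-R\mu\leq\tau\leq0}|u|
\]
for a fixed $R$. The region on the right is invariant under the group. On it, the generator $\pa_{x_1}+\tau\pa_\tau$ is a bounded combination of $\pa_{x_1}$ and $\mu\pa_\tau$. Applying the inequality to $U_cu-u$ gives $\|U_c-1\|\leq C|c|$. Hence $U_c=e^{cD}$ for a \emph{bounded} operator $D$ on $\cA_S$.

For $\zeta>0$ define a contraction of $\cA_S$ by
\[
R_\zeta u(\sigma,x,\tau)=\int_0^\infty e^{-\vartheta}u(\sigma,x,\tau-\zeta\vartheta)\,d\vartheta.
\]
It inverts $1+\zeta\pa_\tau$. Since $\pa_\tau R_1=1-R_1$, we get $R_\zeta(R_1+\zeta(1-R_1))=R_1$. The entire function $H(c)=e^{-cD}R_1e^{cD}$ equals $R_{e^c}$ for real $c$. By analytic continuation,
\[
H(c)\bigl(R_1+e^c(1-R_1)\bigr)=R_1\qquad\text{for all }c\in\bC.
\]
Taking $c=2\pi i$ gives $H(2\pi i)=R_1$. Therefore $H(c+2\pi i)=e^{-cD}H(2\pi i)e^{cD}=H(c)$. Since $U_c$ is an isometry for real $c$, the function $H$ is bounded on horizontal strips. So it is bounded, and hence constant. But $R_\zeta u\to u$ pointwise as $\zeta\to0$. Thus $R_1=1$, and every $u\in\cA_S$ is independent of $\tau$. Such a $u$ is a bounded solution on all of $Y_S$, so it vanishes by (B).

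\emph{Case 2: all other strata.} Since $S$ is not principal, there is a one-parameter group of symmetries that preserves $\tau$. It translates a linear function $x_1$ of $x$ or of $\log y$, and its generator $D$ is a relative vector field. Let $\sW_+$ and $\sL_+$ be the subspaces of sections vanishing on $\{\tau\leq0\}$. We claim that $P_S:\sW_+\to\sL_+$ is onto.

Let $\sW_+^0$ and $\sL_+^0$ be the subspaces invariant under the group, and consider the norm-continuous family
\[
P(\xi)=e^{-i\xi x_1}P_Se^{i\xi x_1}:\sW_+^0\to\sL_+^0,\qquad\xi\in\bR.
\]
Each $P(\xi)$ is bounded below, by (B). By Lemma \ref{lem_soft}(2), $P_S+\kappa_0:\sW_+\to\sL_+$ is bijective for some $\kappa_0>0$. It commutes with the group, so $P(\xi)+\kappa_0$ is bijective too. For $u\in e^{i\xi x_1}\sW_+^0$ and $0\leq\kappa\leq\kappa_0$, we have by (P2) and \eqref{eq_apriori}
\[
|\xi|\,\|u\|_\infty=\|Du\|_\infty\leq C\|u\|_\sW\leq C'\bigl(\|(P_S+\kappa)u\|_\sL+\|u\|_\infty\bigr).
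\]
So for large $|\xi|$, the operator $P(\xi)+\kappa$ is bounded below for all such $\kappa$. The method of continuity, first in $\kappa$ and then in $\xi$, shows that every $P(\xi)$ is onto.

Thus the range of $P_S$ on $\sW_+$ contains all finite sums of modes $e^{i\xi x_1}\phi$ with $\phi\in\sL_+^0$. By (B), this range is closed under $L^{p_0}_{\mathrm{loc}}$-limits of bounded sequences in $\sL_+$. A section of $\sL_+$ that is periodic under the group is such a limit of its Fej\'er means. Any section of $\sL_+$ is such a limit of periodic ones. This proves the claim.

Now extend $u\in\cA_S$ to $\tilde u\in\sW$ by Lemma \ref{lem_soft}(1). Then $P_S\tilde u\in\sL_+$, so $P_S\tilde u=P_Sw$ for some $w\in\sW_+$. By (B) we have $\tilde u=w$, and therefore $u=0$.

\emph{The half-space model.} Here $\alpha\neq0$. A bounded solution of \eqref{eq_half} gives a solution $U$ of $P_SU=0$ with $|U|\leq C(|\tau|+\mu)^{-\theta}$. Over $b$, the section $U$ is bounded on $\{\tau\leq-\delta\}$ for each $\delta>0$, so it vanishes by Case 1. Over $a$, extend $U$ by zero to $\tau<0$ and put $V=\int_{-\infty}^\tau U\,d\tau$, which is again a solution. Take $\ep=0$ if $\theta<1$, and $\ep>0$ small if $\theta=1$. Then $\mu^\ep V$ is bounded up to any finite time, because $(\tau+\mu)^{-\theta}\leq\mu^{-\ep}\tau^{\ep-\theta}$. The operator $\mu^\ep P_S\mu^{-\ep}$ has the same form as $P_S$, and satisfies (B) for small $\ep$. Case 1 applies to it, so $V=0$.
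\end{proof}

\subsection{Blow-up limits}

\begin{lem}\label{lem_blowup}
Let $t_n\in(a,b]$, and let $u_n\in\sW_{t_n}$ have norm one and $\|Pu_n\|_{\sL_{t_n}}\to0$. Along a subsequence there are points $q_n\to q_\infty\in X$ with $t(q_n)\leq t_n$ and $|u_n(q_n)|\geq c>0$, and the following hold.
\begin{enumerate}
\item If $h(q_\infty)>0$, then $q_\infty\notin\po X^-$, and there are no times $\hat t_n\to t(q_\infty)$ such that $u_n=0$ on $\{t\leq\hat t_n\}$.
\item If $q_\infty$ lies in a stratum $S$ satisfying \textup{(B)}, then $S$ is principal, $t_n<b$ tends to its endpoint, and $\Phi_{t_n}^*u_n$ converges locally uniformly to a non-zero element of $\cA_S$.
\end{enumerate}
\end{lem}

\begin{proof}
The points exist by \eqref{eq_apriori}. The $u_n$ are uniformly H\"older continuous on backward cylinders. If $h(q_\infty)>0$, the time lengths of the cylinders at $q_n$ are bounded below, and (1) follows.

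For (2), pass to a subsequence for which one of the limits of \S\ref{subsec_model} exists. Then $\Phi_n^*u_n$ is defined up to some model time $\tau_n$, and we may assume $\tau_n\to\tau_\infty$. The points $\Phi_n^{-1}(q_n)$ stay in a compact set. They stay away from any initial ordinary boundary by H\"older continuity, so $\tau_\infty>-\infty$. A subsequence of $\Phi_n^*u_n$ converges to a non-zero bounded solution of the model, or of the half-space model, up to time $\tau_\infty$.

The half-space model is excluded by Proposition \ref{prop_corner}, and $\tau_\infty=\infty$ is excluded by (B). So $\tau_\infty$ is finite, and $S$ is principal by Proposition \ref{prop_corner}. Finiteness of $\tau_\infty$ means that $\Phi_{t_n}$ differs from $\Phi_n$ by maps converging to a time translation. The conclusion follows.
\end{proof}

\begin{lem}\label{lem_ends}
Suppose that all strata in $\overline S\setminus S$ satisfy \textup{(B)}. Then there is a compact $K\subset S$ such that, both on $Y_S$ and on $Y_S\cap\{\tau\leq0\}$,
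\begin{equation}\label{eq_K}
\|u\|_\sW\leq C\Bigl(\|P_Su\|_\sL+\sup_{\sigma\in K}|u|\Bigr).
\end{equation}
\end{lem}

\begin{proof}
No stratum in the compact set $\overline S\setminus S$ is principal. By Lemma \ref{lem_blowup}(2) and contradiction, this set has a neighbourhood $U$ in $X$ such that $\|u\|_{\sW_{t_1}}\leq C\|Pu\|_{\sL_{t_1}}$ for all $t_1$ and all $u$ supported in $U$.

Transplanting by $\Phi_n$ and letting $n\to\infty$ gives $\|u\|_\sW\leq C\|P_Su\|_\sL$ for compactly supported sections on the model with support in $\{\sigma\in U\}$. This applies on $\{\tau\leq0\}$ too, as $\Phi_n$ preserves time slices. The cutoffs $\chi(\psi/R)$ have commutators of norm $O(1/R)$ with $P_S$, so compactness of the support is not needed.

Finally, multiply a general $u$ by a function of $\sigma$ that is supported in $U$ and equals one outside a compact subset of $S$. The commutator is supported over a compact subset of $S$ and is controlled by (P1). Together with \eqref{eq_apriori} this gives \eqref{eq_K}.
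\end{proof}

\subsection{Reduction to the normal operators}

\begin{prop}\label{prop_normal}
Suppose that \textup{(B)} holds at all strata in $\overline S\setminus S$ but fails at $S$. Then some normal operator at $S$ has a non-zero solution which is $O(e^{-\ep\psi_S})$, or $O(e^{-\ep(\psi_S+|x_1|)})$ in the case of a cone operator.
\end{prop}

\begin{proof}
Take $u_n$ with $\|u_n\|_\sW=1$ and $P_Su_n\to0$. By \eqref{eq_K}, $|u_n|\geq c$ at points over $K$. Move these points into a compact set by symmetries and take a limit. This shows that the space $\cE$ of bounded solutions on $Y_S$ is non-zero.

We will use the following observation. Let $A$ be an abelian group of translations, and let $\cE'\subset\cE$ be a non-zero invariant subspace that is closed under bounded, locally uniform limits. Suppose that $\|u\|_\infty\leq C\sup_{A\cdot K'}|u|$ on $\cE'$ for a compact set $K'$, and that the generators of $A$ are bounded in the cylinders along $A\cdot K'$. Then $\cE'$ contains a joint eigenfunction of $A$.

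Indeed, as in Case 1 of Proposition \ref{prop_corner}, each generator is a bounded operator on $\cE'$. So it has an approximate eigenvalue. Translate normalised approximate eigenvectors so that they are not small on $K'$, and take a limit. This gives an eigenfunction, with imaginary eigenvalue since it is bounded. The eigenspace has the same properties as $\cE'$, so we can repeat with the other generators.

If $S$ is non-vanishing or $\alpha=0$, apply the observation to $\cE$ and the whole symmetry group, using \eqref{eq_K}. If $\alpha\neq0$ and $\cE$ contains a non-zero section independent of $\tau$, apply it to the space of such sections and the translations in $x$. In these cases we get a bounded solution of a normal operator on $S$. It is $O(e^{-\ep\psi_S})$ by \eqref{eq_K} and Lemma \ref{lem_soft}(3).

It remains to treat the case where $\alpha\cdot x=x_1$ and no non-zero element of $\cE$ is independent of $\tau$. For a compact interval $I\not\ni0$, let $\sW^I\subset\sW$ consist of the sections whose Fourier transform in $\tau$ is supported in $I$. A bounded function with spectrum in $\{0\}$ is constant. So by convolution in $\tau$ we find an $I$ with $\cE\cap\sW^I\neq0$. We claim that for some $R$,
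\begin{equation}\label{eq_cone}
\|u\|_\sW\leq C\Bigl(\|P_Su\|_\sL+\sup_{\sigma\in K,\ |x_1|\leq R}|u|\Bigr)\qquad\text{on }\sW^I.
\end{equation}
If not, \eqref{eq_K} gives $u_n\in\sW^I$ of norm one with $P_Su_n\to0$, and points $q_n$ over $K$ with $|u_n(q_n)|\geq c$ and $|x_1(q_n)|\to\infty$. Write $u_n=\varphi*u_n$, where $\varphi(\tau)$ is a fixed Schwartz function with integral zero.

If $x_1(q_n)\to+\infty$, then the cylinders at $q_n$ have time length tending to infinity. H\"older continuity and $\int\varphi=0$ then give $u_n(q_n)\to0$, a contradiction. If $x_1(q_n)\to-\infty$, we use $|\pa_\tau u_n|=|\varphi'*u_n|\leq C$. Recentring at $q_n$ by a symmetry multiplies this bound by $e^{x_1(q_n)}$. The limit is then a non-zero element of $\cE$ independent of $\tau$, again a contradiction. This proves \eqref{eq_cone}.

Now apply the observation to $\cE\cap\sW^I$ and the translations in $(x_2,\dots,x_d,\tau)$. The eigenfunction has a non-zero frequency in $\tau$, and a symmetry rescales this frequency to $\pm1$. We obtain a solution of a cone operator. Its decay follows from \eqref{eq_cone} and Lemma \ref{lem_soft}(3) with the function $\psi_S+\la x_1\ra$.
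\end{proof}

\begin{coro}\label{coro_normal}
Let $Z$ be a closed union of strata. Then \textup{(B)} holds at all strata in $Z$ if and only if all their normal operators are injective. If this fails, one of these normal operators has an exponentially decaying solution as in Proposition \ref{prop_normal}.
\end{coro}

\begin{proof}
If (B) fails somewhere in $Z$, choose such a stratum lying in as many boundary hypersurfaces as possible, and apply Proposition \ref{prop_normal}. The resulting solution is in $L^2$.

Conversely, an $L^2$ solution of a normal operator, multiplied by the corresponding exponential, solves $P_Su=0$. Its mean squares over the cylinders are uniformly bounded. This is clear for vanishing strata. For non-vanishing strata, a cylinder has measure $\simeq\brh^{\be}/\omega$, and it meets each orbit of $(0,\infty)^l$ in a set of Haar measure $O(\brh^{\be}/\omega)$. So $u$ is bounded by (P1), and (B) gives $u=0$.
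\end{proof}

\subsection{Analysis near an initial or final a-boundary}

\begin{prop}\label{prop_principal}
Let $S$ be the principal stratum of $\Sigma$, and suppose that \textup{(B)} holds at all strata in $\overline S$. Then $\dim\cA_S=\iota(\Sigma)<\infty$.

Moreover, let $\ep>0$. For all $t_1$ close enough to the endpoint, there is an $\iota(\Sigma)$-dimensional space of compactly supported smooth sections $w\in\sW_{t_1}$ such that
\begin{equation}\label{eq_approx}
\|Pw\|_{\sL_{t_1}}\leq\ep\|w\|_{\sW_{t_1}},\qquad\|Pw\|_{L^1(\{t\leq t_1\},\fm)}\leq\ep\|w\|_{L^1(\{t\leq t_1\},\fm)}.
\end{equation}
Their supports converge to a compact subset of $S$ as $t_1$ tends to the endpoint.
\end{prop}

\begin{proof}
We first show that \eqref{eq_K} holds on $\{\tau\leq0\}$ with the supremum taken over a compact subset of $Y_S$. Otherwise there are $u_n$ of norm one with $P_Su_n\to0$, and points $q_n$ over $K$ that leave every compact set and have $|u_n(q_n)|\geq c$. Recentre at $q_n$ by a symmetry. If $S$ is initial and non-vanishing and $y(q_n)\to\infty$, then $t'(q_n)\leq1$ forces the recentred points towards the initial ordinary boundary. This contradicts $|u_n(q_n)|\geq c$. In every other case the recentred domains exhaust the interior of $Y_S$, and the limit contradicts (B).

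It follows that the unit ball of $\cA_S$ is compact, so $\cA_S$ is finite-dimensional. By Lemma \ref{lem_soft}(3), its elements are $O(e^{-\ep_0\psi})$ for some $\ep_0>0$.

The translations $u\mapsto u(\cdot,\tau-c)$, $c\geq0$, form a continuous semigroup of contractions of $\cA_S$. Hence $\cA_S$ is spanned by solutions $e^{z\tau}\sum\tau^j\phi_j$ with bounded $\phi_j$ and $\re z\geq0$. If $\re z=0$ occurred, an eigenfunction $e^{z\tau}\phi$ would be a bounded solution on all of $Y_S$, contradicting (B). Conversely, every solution in Definition \ref{defn_morse} is bounded on $\{\tau\leq0\}$. At an initial ordinary boundary it is bounded by a positive power of $t'$, so it has zero initial data. Thus $\dim\cA_S=\iota(\Sigma)$.

The elements of $\cA_S$ are integrable over $\{\tau\leq0\}$ for $\fm_S$. In the non-vanishing case this is because $e^{-\ep_0\psi}$ is integrable. In the vanishing case we combine the decay in $\psi_S$ with the exponential decay as $\tau\to-\infty$. By (P1) their relative gradients are integrable too. So for $u\in\cA_S$, the section $P_S(\chi(\psi/R)u)$ is $O(R^{-1}\|u\|_\infty)$ both in $\sL$ and in $L^1$. For large $R$, both norms of $\chi(\psi/R)u$ are comparable to $\|u\|_\infty$. Fix a large $R$, and transplant these sections by $\Phi_{t_1}$.
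\end{proof}

\section{Fredholm theorems}\label{sec_fredholm}

\subsection{Necessity}

\begin{prop}\label{prop_necessary}
Let $P$ act from $\sW$ to $\sL$, or on one of the Sobolev or H\"older scales with zero initial data.
\begin{enumerate}
\item If $P$ has closed range and finite-dimensional kernel, then $P$ satisfies \textup{(B)} at every stratum.
\item If $P$ has finite-dimensional cokernel, then $P^*$ satisfies \textup{(B)} at every stratum.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (B) fails for $P$. Corollary \ref{coro_normal} gives a non-zero solution on some $Y_S$ that is an imaginary exponential in some variables and decays exponentially in the others. By (P1), its derivatives in the cylinders decay too.

Cut this solution off in three steps. First cut off far out in the decaying variables. Next use a widely dilated bump function in the remaining components of $x$ or $\log y$. Finally, if $S$ is vanishing, use a bump function in $\tau$, dilated so much that its derivatives with respect to $\mu\pa_\tau$ are small on the support. Then transplant by $\Phi_n$.

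Let $\|u\|_{j,p}$ be the $L^p(\fm)$-norm of the function that assigns to $q$ the $C^j$-norm of $u$ on the cylinder at $q$. The construction gives smooth, compactly supported sections $u_n$ with mutually distant supports and zero initial data, such that
\[
\|u_n\|_{L^p(\fm)}\simeq\|u_n\|_{j,p}\simeq V_n^{1/p},\qquad\|Pu_n\|_{j,p}=o(V_n^{1/p})
\]
for all $j$ and $1\leq p\leq\infty$. Here $V_n$ is the volume of the box in the oscillating variables, times the constant that normalises the measure. We take $p=\infty$ for the H\"older spaces and for $\sW$ and $\sL$. The sequence $V_n^{-1/p}u_n$ is bounded, has no convergent subsequence, and is mapped to a null sequence. This proves (1).

If (B) fails for $P^*$, let $v_n$ be the corresponding sections, and put $\ell_n=V_n^{-1/p'}\la\,\cdot\,,v_n\ra$ with $1/p+1/p'=1$. These functionals are uniformly bounded on the target space. Testing on the sections $V_n^{-1/p}v_n$ shows that they have no convergent subsequence. Integration by parts gives $\|\ell_n\circ P\|\to0$. If $P$ had finite-dimensional cokernel, its Banach space adjoint would have closed range and finite-dimensional kernel, which is a contradiction.
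\end{proof}

\subsection{The Cauchy problem}

\begin{lem}\label{lem_cauchy}
Suppose that $P$ and $P^*$ satisfy \textup{(B)} at all lateral strata, and let $a<t_0<t_1<b$. Then $P$ is an isomorphism between the subspaces of $\sW_{t_1}$ and $\sL_{t_1}$ that vanish on $\{t\leq t_0\}$. Consequently, each element of $\sW_{t_0}$ has a unique extension to $\sW_{t_1}$ with prescribed $Pu$ on $\{t_0<t\leq t_1\}$.
\end{lem}

\begin{proof}
The second statement follows from the first and Lemma \ref{lem_soft}(1), and it lets us concatenate time intervals. So it suffices to treat $t_0,t_1\in(t_*-\delta,t_*+\delta)$, for each $t_*\in(a,b)$ and some $\delta=\delta(t_*)$.

Using the product structure, let $P_0$ be $P$ with its coefficients frozen at time $t_*$. Let $P_0^*$ be its adjoint for the frozen measure. These operators have the same models as $P$ and $P^*$ at the strata over $t_*$, none of which is principal. Apply both parts of Lemma \ref{lem_blowup} to them with $\delta\to0$. For small $\delta$ we get
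\[
\|u\|_{\sW_{t_1}}\leq C\|P_0u\|_{\sL_{t_1}}\qquad\text{if }u=0\text{ on }\{t\leq t_0\},
\]
and the time-reversed estimate for $P_0^*$, with $C$ independent of $\delta$.

Let $f\in C_c^\infty(M^\circ\times(t_0,t_1))$. The estimate for $P_0^*$ gives $|\la f,v\ra|\leq C_f\sup_{t\geq t_0}|P_0^*v|$ for all $v\in C_c^\infty(M^\circ\times(-\infty,t_1))$. By the Hahn--Banach theorem, there is a finite measure $u$, supported in $\{t_0\leq t\leq t_1\}$, with $P_0u=f$ on $\{t<t_1\}$. It is smooth there by (P1).

Convolve in time with $\varphi\in C_c^\infty(0,\infty)$. Then $P_0(\varphi*u)=\varphi*f$ on $\{t\leq t_1\}$, and the $L^1$-norms of $\varphi*u$ on the time slices are uniformly bounded. Its averages over the cylinders are therefore bounded, and (P1) gives $\varphi*u\in\sW_{t_1}$. So the range of $P_0$ contains every such $\varphi*f$. By the estimate for $P_0$, the range is closed under $L^{p_0}_{\mathrm{loc}}$-limits of bounded sequences. Hence $P_0$ is onto.

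Finally, the norm of $P-P_0$ on these spaces tends to zero with $\delta$, because the coefficients are uniformly continuous. So $P$ is an isomorphism for small $\delta$.
\end{proof}

\subsection{The index on uniformly local spaces}
Throughout this subsection we assume that
\begin{equation}\label{eq_hyp}
P\text{ satisfies (B) at all strata, and }P^*\text{ satisfies (B) at all lateral strata.}
\end{equation}
For each principal stratum $S$, choose $\iota(\Sigma)$ scalar point evaluations in $\{\tau<0\}$ that give an isomorphism $\cA_S\to\bC^{\iota(\Sigma)}$. For $t_1$ near an endpoint, transport those belonging to that endpoint by $\Phi_{t_1}$. This defines a map $\Pi_{t_1}$ from $\sW_{t_1}$ to $\bC^{\iota_a}$ or $\bC^{\iota_b}$. We put $\Pi_b=0$.

Let $\cW_{t_1}$ be the direct sum of the spaces in Proposition \ref{prop_principal} over the same endpoint. Its dimension is $\iota_a$ or $\iota_b$. The summands have distant supports, so \eqref{eq_approx} holds on all of $\cW_{t_1}$.

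\begin{lem}\label{lem_endest}
There are $\delta,C>0$ such that
\begin{equation}\label{eq_end}
\|u\|_{\sW_{t_1}}\leq C\bigl(\|Pu\|_{\sL_{t_1}}+|\Pi_{t_1}u|\bigr)
\end{equation}
in each of the following cases: $a<t_1<a+\delta$; or $b-\delta<t_1\leq b$ and $u=0$ on $\{t\leq b-\delta\}$.
\end{lem}

\begin{proof}
Otherwise, letting $\delta\to0$ gives a sequence as in Lemma \ref{lem_blowup} with $\Pi_{t_n}u_n\to0$ and with $q_\infty$ over the endpoint. Part (1) of that lemma gives $h(q_\infty)=0$. Part (2) gives a non-zero element of some $\cA_S$ on which all the chosen evaluations vanish. This is impossible.
\end{proof}

\begin{prop}\label{prop_fred}
For $t_0$ close to $a$, the map $(P,\Pi_{t_0}):\sW_{t_0}\to\sL_{t_0}\oplus\bC^{\iota_a}$ is an isomorphism. The operator $P:\sW\to\sL$ is Fredholm, and
\[
\dim\ker P\leq\iota_a,\qquad\dim\operatorname{coker}P\leq\iota_b,\qquad\ind P\geq\iota_a-\iota_b.
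\]
\end{prop}

\begin{proof}
The first map is injective by \eqref{eq_end}. To prove surjectivity, fix a small $\ep$ in \eqref{eq_approx} and take $t_1<t_0$ close to $a$. Let $w\in\cW_{t_1}$ and $f\in\sL_{t_0}$. By Lemma \ref{lem_cauchy}, there is a unique $u=u(w,f)\in\sW_{t_0}$ with $u=w$ on $\{t\leq t_1\}$ and $Pu=f$ on $\{t>t_1\}$. Since $\|w\|_{\sW_{t_1}}\leq\|u\|_{\sW_{t_0}}$, we can absorb the error $Pw$ in \eqref{eq_end} and obtain
\[
\|u\|_{\sW_{t_0}}\leq C\bigl(\|f\|_{\sL_{t_0}}+|\Pi_{t_0}u|\bigr),
\]
with $C$ independent of $t_1$. In particular, $w\mapsto\Pi_{t_0}u(w,0)$ is injective. It is then bijective, as both spaces have dimension $\iota_a$. So for any $f$ we can choose $w$ to give $\Pi_{t_0}u$ any prescribed value. Letting $t_1\to a$ and taking a subsequential limit proves surjectivity.

Next restrict $P$ to the sections vanishing on $\{t\leq b-\delta\}$. By \eqref{eq_end} with $t_1=b$, it is injective with closed range. We claim that the range has codimension at most $\iota_b$. Take any subspace of dimension $\iota_b+1$ in the target. For each $t_1<b$ it contains a unit vector $f$ whose Cauchy solution $u$ satisfies $\Pi_{t_1}u=0$. Then $\|u\|_{\sW_{t_1}}\leq C$ by \eqref{eq_end}. Letting $t_1\to b$ along a subsequence, we find a unit vector of the subspace that lies in the range. This proves the claim.

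Finally, filter $\sW$ and $\sL$ by the subspaces of sections vanishing on $\{t\leq t_0\}$ and on $\{t\leq b-\delta\}$. Lemma \ref{lem_soft}(1) identifies the quotients with spaces on the corresponding time intervals. On the first interval, $P$ is onto with kernel of dimension $\iota_a$. On the second it is an isomorphism, by Lemma \ref{lem_cauchy}. On the third it is injective with cokernel of dimension at most $\iota_b$. The snake lemma completes the proof.
\end{proof}

\begin{prop}\label{prop_index}
The operator $P^*$ also satisfies \eqref{eq_hyp}. Put $\cK=\ker P\subset\sW$, $\cK^*=\ker P^*\subset\sW^*$ and $\varrho=\prod_j\rho_j$. For some $\ep>0$ the following hold.
\begin{enumerate}
\item If $u\in\sW$ and $Pu\in\varrho^\ep\sL$, then $u\in\varrho^\ep\sW$. The same is true for $P^*$.
\item The range of $P:\sW\to\sL$ is the annihilator of $\cK^*$, and the range of $P^*$ is the annihilator of $\cK$.
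\item $\ind P=\iota_a-\iota_b$.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions \ref{prop_fred} and \ref{prop_necessary}(2), $P^*$ satisfies (B) at every stratum. So Proposition \ref{prop_fred} applies to $P^*$ as well.

Since $P$ is Fredholm, $\|u\|_\sW\leq C(\|Pu\|_\sL+\sup_\Omega|u|)$ for any finite set $\Omega$ that separates $\cK$. Lemma \ref{lem_soft}(3) with $\psi=-\log\varrho$ gives (1).

The function $\varrho^\ep$ is integrable for $\fm$, because $\int_0^1ds/(s+\brh^{\be})\leq C(1+|\log\varrho|)$. Using cutoffs in $\log\varrho$, we get $\la Pu,v\ra=\la u,P^*v\ra$ for $u\in\sW$ and $v\in\sW^*$ whenever one of them carries an extra factor $\varrho^\ep$. So $\cK^*$ annihilates the range of $P$, and $\cK$ annihilates that of $P^*$. Together with Proposition \ref{prop_fred}, this gives
\begin{equation}\label{eq_ineq}
\begin{aligned}
\iota_a-\iota_b&\leq\ind P\leq\dim\cK-\dim\cK^*,\\
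\iota_b^*-\iota_a^*&\leq\ind P^*\leq\dim\cK^*-\dim\cK.
\end{aligned}
\end{equation}
We will show that $\iota_b\leq\iota_b^*$. By symmetry we then have $\iota_a^*\leq\iota_a$. Adding the two lines of \eqref{eq_ineq} forces equality throughout, which proves (2) and (3).

Fix $t_0$ close to $b$. By Proposition \ref{prop_fred} with time reversed, $P^*$ has a bounded right inverse on $\{t\geq t_0\}$, and its kernel $\mathcal N$ there has dimension $\iota_b^*$. Suppose that $\iota_b>\iota_b^*$. Take a small $\ep$ in \eqref{eq_approx}, and take $t_1$ so close to $b$ that the elements of $\cW_{t_1}$ vanish on $\{t\leq t_0\}$. There is a non-zero $w\in\cW_{t_1}$ such that $f=1_{\{t\leq t_1\}}Pw$ is orthogonal to $\mathcal N$.

Choose $g\in C_c^\infty(\{t_0<t<t_1\})$ with $|g|\leq1$ and $|\la w,g\ra|\geq\frac12\|w\|_{L^1}$, where the norm is taken over $\{t\leq t_1\}$. By Lemma \ref{lem_cauchy}, there is a solution $v_0$ of $P^*v_0=g$ on $\{t\geq t_0\}$ that vanishes for $t\geq t_1$. The right inverse gives another solution $v$ with $\|v\|_\infty\leq C$, where $C$ depends only on $t_0$. Since $v-v_0\in\mathcal N$,
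\[
\tfrac12\|w\|_{L^1}\leq|\la w,g\ra|=|\la f,v_0\ra|=|\la f,v\ra|\leq C\ep\|w\|_{L^1}.
\]
For small $\ep$ this is a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
Let $X$ and $\cT$ satisfy Assumption \ref{ass}. Let $\bla\in\bR^N$, $k\geq0$, $r\geq1$ and $1<p\leq\infty$, and define $P$ by \eqref{eq_P} with $\theta=1/p$. The mapping \eqref{eq_sob}, or \eqref{eq_hol} if $p=\infty$, is Fredholm if and only if:
\begin{enumerate}
\item the normal operators of $P$ are injective at every stratum;
\item the normal operators of $P^*$ are injective at every lateral stratum.
\end{enumerate}
In that case the Morse indices are finite, and
\[
\ind=\iota_a-\iota_b,\qquad\dim\ker\leq\iota_a,\qquad\dim\operatorname{coker}\leq\iota_b.
\]
The kernel and the dimension of the cokernel do not depend on $k$ and $r$. Furthermore:
\begin{enumerate}
\item[(a)] Suppose that no lateral a-boundary is vanishing, as happens when $M$ is closed. Then condition \textup{(2)} is empty, and the mapping is Fredholm whenever it is semi-Fredholm.
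\item[(b)] Suppose that no vanishing a-boundary meets $\po X$. Then the Fredholm property, the kernel and the index do not depend on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The strata over a given time form a closed set. So by Corollary \ref{coro_normal}, conditions (1) and (2) are equivalent to \eqref{eq_hyp}. They are necessary by Proposition \ref{prop_necessary}.

Assume \eqref{eq_hyp}. Let $\pi$ and $\pi^*$ be the $L^2(\fm)$-orthogonal projections onto $\cK$ and $\cK^*$. By Proposition \ref{prop_index}(1), they are bounded on $\sL$ and on every $L^q(\fm)$ with $1\leq q\leq\infty$. By Proposition \ref{prop_index}(2), there is a bounded operator $G:\sL\to\sW$ with
\begin{equation}\label{eq_green}
PG=1-\pi^*,\qquad GP=1-\pi,\qquad\pi G=0.
\end{equation}
There is a corresponding operator $G'$ for $P^*$. Both are bounded on $L^\infty$.

Let $f$ and $g$ be bounded with compact support in $X'$. Then $Gf$ and $G'g$ decay like $\varrho^\ep$, so we may integrate by parts:
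\[
\la Gf,g\ra=\la Gf,P^*G'g\ra=\la PGf,G'g\ra=\la f,G'g\ra.
\]
Hence $G$ is bounded on $L^1(\fm)$. By the Riesz--Thorin theorem it is bounded on $L^p(\fm)$.

For $p<\infty$, sum the estimates (P1) over the cylinders. This shows that $G$ maps $L^p(\fm)$ boundedly to the sections with two relative derivatives and one $\pa_v$-derivative in $L^p(\fm)$ and with zero initial data. Compactly supported smooth sections are dense in both spaces, so the identities \eqref{eq_green} extend to them. Thus for $k=0$ and $r=1$, the kernel of $P$ is $\cK$ and its range is the annihilator of $\cK^*$.

The higher-order estimates in (P1) show that $G$ maps each higher-order target space into the corresponding domain, and that $\cK$ lies in all these domains. For $p=\infty$ we argue in the same way with the Schauder estimates, as the H\"older target spaces are contained in $\sL$. In every case the kernel is $\cK$ and the range is the annihilator of $\cK^*$. The latter has codimension $\dim\cK^*$, since the target contains all compactly supported smooth sections. The index formula and the bounds now follow from Propositions \ref{prop_fred} and \ref{prop_index}.

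In case (a) there are no lateral strata. If the mapping is semi-Fredholm, then $P$ or $P^*$ satisfies \eqref{eq_hyp}, by Proposition \ref{prop_necessary}. By Proposition \ref{prop_index} both do, so the mapping is Fredholm.

In case (b), $\omega$ is a positive r-smooth function on $X$. The operators $P$ for different $\theta$ are then conjugate by the bounded functions $\omega^\theta$. So \eqref{eq_hyp}, the space $\gamma\cK$ and the Morse indices are independent of $\theta$.
\end{proof}

For closed fibres, the theorem can be summarised as
\[
\text{semi-Fredholm}\iff\text{Fredholm}\iff\text{all normal operators are injective}.
\]
The example in \S\ref{subsec_excone} shows that condition (2) is needed in general. The dimension bounds give the following consequence for the two problems that motivate the theory, namely forming a singularity and flowing out of one.

\begin{coro}
Let $\bla$ be a Fredholm rate. If $X$ has no initial a-boundary, the mapping is injective and its range has codimension $\iota_b$. If $X$ has no final a-boundary, the mapping is onto and its kernel has dimension $\iota_a$.
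\end{coro}

\end{document}
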